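\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[On the cone conjecture for affine log Calabi--Yau varieties]
{On the cone conjecture for\\ affine log Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\DSV}{\mathcal D^{\mathrm{SV}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
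\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that the non-Archimedean analogue of the cone conjecture for
affine log Calabi--Yau varieties holds in dimension two and fails in
every higher dimension. For surfaces, we describe the special valuations
by means of the integral affine structure at infinity, and we obtain
automorphisms from the Torelli theorem for Looijenga pairs. The
counterexamples are smooth hypersurfaces, beginning with the quartic
threefold $xyu_1u_2=x^3+y^3+1$. Their special degenerations have
infinitely many types of singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the action of the automorphism group of an affine log
Calabi--Yau variety $U$ on its special valuations.

The log canonical places of a log Calabi--Yau compactification of $U$
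form a cone $U^{\trop}$ over the dual complex $\mathcal D(U)$. Those which
degenerate the compactification to a klt log Fano pair are called
{\em special}. Yuchen Liu \cite{liu} proved that the resulting subset
$\DSV(U)\subset \mathcal D(U)$, the {\em special skeleton}, depends only
on $U$, so that $\Aut(U)$ acts on it. For the complement of the Markov
cubic surface in $\mathbb A^3$, he showed that $\DSV(U)$ consists of one
point and of the translates of a rational polyhedral fundamental domain
(see \cite[Theorem 1.4]{liu}). In the last section of his paper he raises
the possibility of a non-Archimedean analogue of the cone conjecture. We
formulate it as follows.

\begin{conj}[Non-Archimedean cone conjecture]\label{conj1.1}
Let $U$ be an affine log Calabi--Yau variety. Then there is a finite
union $\Pi$ of rational polytopes in $\mathcal D(U)$ such that
$$
\DSV(U)=\Aut(U)\cdot \Pi.
$$
\end{conj}

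We allow the translates of $\Pi$ to overlap. This is forced by
$U=\mathbb G_m^2$, where $\mathrm{GL}_2(\mathbb Z)$ acts on the circle
$\DSV(U)$ with dense orbits.

For a divisorial valuation $v\in U^{\trop}$, we call
$$
U_v=\Spec \gr_v\mathcal O(U)
$$
the {\em degeneration} of $U$ along $v$. Our main result is:

\begin{thm}[Main theorem]\label{thm1.2}
Let $n\geq 3$ and let
$$
U=\{xy\,u_1\cdots u_{n-1}=x^3+y^3+1\}\subset \mathbb A^{n+1}.
$$
Then $U$ is a smooth affine log Calabi--Yau variety of dimension $n$ with
the following properties.
\begin{itemize}
\item[(i)] If $\Pi\subset \DSV(U)$ is a rational polytope, then the
varieties $U_v$, for $v$ divisorial and $[v]\in \Pi$, fall into finitely
many isomorphism classes.
\item[(ii)] For infinitely many $N$ there is a special divisorial
valuation $v$ such that $U_v$ is singular, with transversal type
$A_{N-1}$ at a general point of each component of its singular locus.
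\end{itemize}
In particular, Conjecture \ref{conj1.1} fails for $U$.
\end{thm}

In lower dimensions the answer is affirmative, with no assumption on the
singularities or on the index.

\begin{thm}\label{thm1.3}
Conjecture \ref{conj1.1} holds when $\dim U\leq 2$.
\end{thm}

Together, the two theorems give:

\begin{cor}\label{cor1.4}
Conjecture \ref{conj1.1} holds for all affine log Calabi--Yau varieties
of dimension $n$ if and only if $n\leq 2$.
\end{cor}

\begin{rem}\label{rem1.5}
For pairs with reduced boundary one often replaces the automorphism group
by a larger group, such as a monodromy group. The only property of
$\Aut(U)$ that enters Theorem \ref{thm1.2} is that it preserves the
singularities of $U_v$ in codimension two. Hence the statement remains
false for every group with this property.
\end{rem}

The main case of Theorem \ref{thm1.3} is that of a surface of index one
whose dual complex is a circle. Then $U^{\trop}$ is an integral affine
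surface with one singular point. We call a ray {\em wide} if cutting
$U^{\trop}$ along it produces a sector of angle greater than $\pi$ (see
Definition \ref{def-wide}).

\begin{thm}\label{thm1.6}
Let $U$ be an affine log Calabi--Yau surface of index one such that
$\mathcal D(U)$ is a circle. Then a nontrivial valuation in $U^{\trop}$
is special if and only if its ray is wide.
\end{thm}

The hypersurface in Theorem \ref{thm1.2} is given by the equation
$u_1\cdots u_{n-1}=z$ over the surface $S=\{xyz=x^3+y^3+1\}$. Special
divisorial valuations of $S$ lift to special valuations of $U$. The
function $z$, however, is not invariant under $\Aut(S)$, and along one
$\Aut(S)$-orbit of special valuations its initial forms vanish to
unbounded order.

\begin{rem}\label{rem1.7}
For the cone conjecture on nef and movable cones, see \cite{totaro} for
klt pairs and \cite{li} for log Calabi--Yau surfaces. The special log
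canonical places of $\mathbb P^2$ with a nodal cubic were determined in
\cite[Section 6]{lxz}, and Peng studied del Pezzo surfaces with a nodal
anticanonical curve (see the introduction of \cite{liu}). Further examples
of surfaces are in \cite{liu}.

We use several known ideas. The affine structure on $U^{\trop}$ is due to
Gross, Hacking, and Keel \cite{ghk1}. Mandel \cite{mandel} classified
Looijenga pairs according to the way straight lines wrap around the
singular point, and he studied the half-turn $\iota$ of Section
\ref{sec3} as an element of the cluster modular group. The surface $S$
comes from a cluster algebra of rank two \cite{fz}. The relation between
cluster chambers and toric degenerations goes back to \cite{ghkk}. For
$n=3$, the passage from $S$ to $U$ is the suspension of \cite{kz}.
\end{rem}

The paper is organized as follows. Section \ref{sec2} collects the
definitions, the results that we quote, and two lemmas on the affine
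structure. Section \ref{sec3} treats surfaces and contains the proofs of
Theorems \ref{thm1.6} and \ref{thm1.3}. Section \ref{sec4} contains the
proof of Theorem \ref{thm1.2}.

All varieties are defined over $\mathbb C$. Our terminology for
singularities of pairs is that of \cite{km}.

\section{Preliminaries}\label{sec2}

We review affine log Calabi--Yau varieties, special valuations, and
Looijenga pairs.

\begin{say}[Affine log Calabi--Yau varieties]\label{say-cy}
We follow \cite{liu}. An {\em affine log Calabi--Yau variety} is a klt
variety $U=X\setminus D$, where $(X,D)$ is a projective lc pair, $D$ is
reduced, $K_X+D\sim_{\mathbb Q}0$, and $D$ is the support of an effective
ample divisor. The {\em index} is the least $r>0$ with $r(K_X+D)\sim 0$.

Let $U^{\trop}$ be the set of quasi-monomial valuations of log discrepancy
zero with respect to $(X,D)$, including the trivial valuation $0$, and put
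$$
\mathcal D(U)=(U^{\trop}\setminus\{0\})/\mathbb R_{>0}.
$$
A log resolution presents $U^{\trop}$ as a finite complex of simplicial
cones. The set $U^{\trop}$ and its integral piecewise linear structure
depend only on $U$. The rational rays are those of the divisorial
valuations. A {\em rational polytope} in $\mathcal D(U)$ is the image of a
closed rational polyhedral cone contained in one of these simplicial
cones.

Suppose that $U$ contains $\mathbb G_m^n$ as an open subset and that the
invariant volume form of $\mathbb G_m^n$ generates
$\mathcal O_X(K_X+D)$. Then $(X,D)$ is crepant birational to a toric pair.
Hence $U^{\trop}$ is the space $\mathbb R^n$ of monomial valuations, with
its usual piecewise linear structure.
\end{say}

\begin{say}[Special valuations]
Choose a $\mathbb Q$-divisor $0\leq \Delta\leq D$ such that $(X,\Delta)$
is klt and $-(K_X+\Delta)$ is ample. Let $R$ be the section ring of a
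Cartier multiple of $-(K_X+\Delta)$. A nontrivial $v\in U^{\trop}$ is
{\em special} if $\gr_vR$ is finitely generated and the induced pair
$(\Proj \gr_vR,\Delta_v)$ is klt.

For $v,w\in U^{\trop}$, we write $v\preceq w$ if $v(f)\leq w(f)$ for every
$f\in \mathcal O(U)$. We say that $v$ is {\em maximal} if $v\preceq w$
implies $w=v$.
\end{say}

\begin{thm}[{\cite[Theorems 1.1 and 1.3]{liu}}]\label{thm-liu}
Specialness does not depend on the choice of $(X,D)$ and $\Delta$. Every
special valuation is maximal. Every maximal divisorial valuation is
special.
\end{thm}

For valuations which are not divisorial, we use one implication of a
theorem of Liu, Xu, and Zhuang.

\begin{thm}[{\cite[Theorem 4.2]{lxz}}]\label{thm-lxz}
Let $\rho:Y\to X$ be a log resolution of $(X,\Delta)$. Let $E$ be a
reduced divisor on $Y$ whose union with $\rho^{-1}_*\Delta$ and the
exceptional locus has simple normal crossings. Let $\Gamma\geq 0$ be a
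$\mathbb Q$-divisor such that $(X,\Delta+\Gamma)$ is lc and
$K_X+\Delta+\Gamma\sim_{\mathbb Q}0$. Assume that
$\rho^{-1}_*\Gamma\geq G$ for an effective ample $\mathbb Q$-divisor $G$
which contains no stratum of $E$. Then every log canonical place of
$(X,\Delta+\Gamma)$ which is monomial with respect to $(Y,E)$ is special.
\end{thm}

\begin{say}[Looijenga pairs]\label{say-loo}
A {\em Looijenga pair} $(Y,B)$ is a smooth projective rational surface $Y$
with a cycle of rational curves $B=B_1+\cdots+B_m\in |-K_Y|$. We label the
components cyclically and always assume $m\geq 3$. A {\em toric blow-up}
is a sequence of blow-ups of nodes of the boundary. We put
$$
\Lambda=\{L\in \Pic Y\mid L\cdot B_i=0 \text{ for all } i\}.
$$
The {\em period point} is the restriction map
$\Lambda\to \Pic^0(B)=\mathbb C^*$, where the last identification is given
by the orientation of the cycle. Toric blow-ups change neither $\Lambda$
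nor the period point.

Let $U=X\setminus D$ be an affine log Calabi--Yau surface of index one.
Then $U$ has Du Val singularities. Let $\rho:Y\to X$ be the minimal
resolution and write $K_Y+B=\rho^*(K_X+D)$. By the negativity lemma, $B$
is the reduced preimage of $D$. It is a connected nodal anticanonical
curve. Thus either $B$ is an elliptic curve and $\mathcal D(U)$ is a
point, or $B$ is a cycle and $\mathcal D(U)$ is a circle. In the second
case we blow up nodes to obtain a Looijenga pair $(Y,B)$ such that
$Y\setminus B$ is the minimal resolution of $U$. The cone $U^{\trop}$ is
the union of the two-dimensional cones spanned by $v_i=\ord_{B_i}$ and
$v_{i+1}$. Any finite set of rational rays appears among the rays of the
$v_i$ after a toric blow-up.
\end{say}

\begin{thm}[Torelli theorem, {\cite[Theorem 1.8]{ghk2}}]\label{thm-tor}
Let $(Y,B)$ and $(Y',B')$ be Looijenga pairs. An isometry
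$\Pic Y\to \Pic Y'$ which sends $B_i$ to $B'_i$ for every $i$ is induced
by an isomorphism of labeled pairs, provided that it identifies
\begin{itemize}
\item[(a)] the positive cones,
\item[(b)] the sets of effective classes $E$ with $E^2=K\cdot E=-1$,
\item[(c)] the sets of classes of $(-2)$-curves disjoint from the
boundary, and
\item[(d)] the period points.
\end{itemize}
\end{thm}

\begin{say}[The developing map]\label{say-dev}
Let $U$ and $(Y,B)$ be as in the second case of \ref{say-loo}. Let
$\mathcal P$ be the universal cover of $U^{\trop}\setminus\{0\}$. We index
the lifts of the $v_i$ by $i\in \mathbb Z$ and read the index of $B_i$
modulo $m$. Define vectors $n_i\in \mathbb Z^2$ by
\begin{equation}\label{eq-dev}
n_0=(1,0),\qquad n_1=(0,1),\qquad n_{i-1}+(B_i^2)\,n_i+n_{i+1}=0.
\end{equation}
The {\em developing map} $\mathcal P\to \mathbb R^2\setminus\{0\}$ sends
$v_i$ to $n_i$ and is linear on each cone. It is compatible with toric
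blow-ups (see \cite[Section 1.2]{ghk1}).

Since $\det(n_i,n_{i+1})=1$, it identifies $\mathcal P$ with an open sector
in the universal cover $\mathcal Q$ of $\mathbb R^2\setminus\{0\}$. The
rays of $\mathcal Q$ are ordered by their arguments, and we can speak of
the angle between two of them. The deck transformation
$\tau:v_i\mapsto v_{i+m}$ extends to $\mathcal Q$ as a lift of a matrix
$\mu\in \mathrm{SL}_2(\mathbb Z)$. Let $\iota$ be the rotation of
$\mathcal Q$ by $\pi$. It commutes with $\tau$.
\end{say}

\begin{defn}[Wide rays]\label{def-wide}
A ray of $U^{\trop}$ is {\em wide} if a lift $r\subset \mathcal P$
satisfies $\tau r>\iota r$, that is, if the angle from $r$ to $\tau r$ is
greater than $\pi$. This does not depend on the lift. The wide rays form
an open subset $W\subset \mathcal D(U)$.
\end{defn}

Large angles give divisors of positive square, and small angles give
inequalities between valuations.

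\begin{lem}\label{lem-large}
Let $i<j\leq i+m$. If the angle from $v_i$ to $v_j$ is greater than $\pi$,
then the chain $B_{i+1}+\cdots+B_{j-1}$ is the support of an effective
divisor $H$ which has positive degree on every component of the chain. In
particular, $H$ is nef and big.
\end{lem}

\begin{proof}
We put $d_k=\det(n_i,n_k)$. Let $l>i$ be the least index with $d_l\leq 0$.
By assumption $l\leq j$, and $l<j$ if $d_l=0$. Put
$Z=\sum_{i<k<l}d_kB_k$. By \eqref{eq-dev}, we have $Z\cdot B_k=0$ for
$i<k<l-1$ and $Z\cdot B_{l-1}=-d_l$. If $d_l<0$, then $Z^2>0$. If $d_l=0$,
then $(Z+\varepsilon B_l)^2>0$ for small $\varepsilon>0$. So the largest
eigenvalue of the intersection matrix of the chain is positive. By the
Perron--Frobenius theorem, it has an eigenvector with positive entries. We
take for $H$ a multiple of a nearby rational vector.
\end{proof}

\begin{lem}\label{lem-small}
Let $v,v'\in \mathcal P$ be such that the angle from $v$ to $v'$ lies in
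$(0,\pi]$. Then there is $w\in \mathcal P$ such that $w(f)\geq v(f)$ for
every $f\in \mathcal O(U)$ with $v(f)=v'(f)$. Moreover, either $w$ lies in
the open sector between $v$ and $v'$, or $w=v/2$.
\end{lem}

\begin{proof}
Let $0\ne f\in \mathcal O(U)$. After a toric blow-up, we can write
$\ddiv f=\sum v_i(f)B_i+C$, where $C$ is effective and contains no node of
$B$. Then the function $\varphi:u\mapsto u(f)$ is linear on each cone.
Intersecting with $B_i$, we get
$$
v_{i-1}(f)+(B_i^2)\,v_i(f)+v_{i+1}(f)=-C\cdot B_i\leq 0.
$$
By \eqref{eq-dev}, this says that $\varphi$ is locally concave on
$\mathcal P$. The closed sector between $v$ and $v'$ develops onto a
convex cone in $\mathbb R^2$, and $\varphi$ is concave on this cone.

Assume that $v(f)=v'(f)$. If the angle is less than $\pi$, then the
midpoint $w$ of $v$ and $v'$ satisfies $w(f)\geq v(f)$. If the angle is
$\pi$, then $cv+v'=0$ in $\mathbb R^2$ for some $c>0$. Hence
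$(c+1)v(f)\leq 0$, and we can take $w=v/2$. In both cases $w$ is
independent of $f$.
\end{proof}

\section{The cone conjecture for surfaces}\label{sec3}

Until the proof of Theorem \ref{thm1.3}, we assume that $U$ is a surface
of index one such that $\mathcal D(U)$ is a circle, and we keep the
notation of \ref{say-dev}.

\begin{proof}[Proof of Theorem \ref{thm1.6}]
Suppose that the ray of $v$ is not wide. We apply Lemma \ref{lem-small} to
a lift of $v$ and its image under $\tau$. This gives $w\ne v$ in
$U^{\trop}$ with $v\preceq w$. So $v$ is not special, by Theorem
\ref{thm-liu}.

Suppose now that the ray of $v$ is wide. Let $\sigma\subset \mathcal D(U)$
be a closed arc with rational end points which contains $[v]$ in its
interior. If $\sigma$ is small enough, then the complementary arc has angle
greater than $\pi$. After a toric blow-up, the end points of $\sigma$
correspond to components of $B$. Lemma \ref{lem-large} gives an effective
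nef and big divisor $H$ whose support consists of the components lying
outside $\sigma$. For $0\neq w\in U^{\trop}$, we have $w(H)=0$ if and only
if $[w]\in \sigma$.

\smallskip

\noindent{\em Case 1: $v$ is divisorial.}
We may assume that $v=v_i$ for some $i$. By Theorem \ref{thm-liu}, it is
enough to show that $v$ is maximal. Let $v\preceq w$.

Since $H$ is nef and big, there is an effective $\mathbb Q$-divisor $F$
such that $H-\varepsilon F$ is ample for all small rational
$\varepsilon>0$. For $k$ large and divisible, choose a member $A$ of
$|k(H-\varepsilon F)|$ which does not contain the center of $w$. Write
$$
\ddiv f=A+k\varepsilon F-kH.
$$
Then $f\in \mathcal O(U)$ and $v(f)\geq 0$. Therefore
$$
0\leq w(f)=k\varepsilon\, w(F)-k\,w(H).
$$
Letting $\varepsilon\to 0$, we get $w(H)=0$. As $\sigma$ can be taken
arbitrarily small, it follows that $w=cv$ for some $c\geq 0$.

Since $H$ is big, $kH-B_i$ has a nonzero section for large $k$. Hence some
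nonzero regular function on $U$ has positive value at $v$, and so
$c\geq 1$. Since $U$ is affine and $v$ has no center on $U$, some regular
function has negative value at $v$, and so $c\leq 1$. Thus $w=v$.

\smallskip

\noindent{\em Case 2: the ray of $v$ is irrational.}
Let $C\not\subset B$ be an irreducible curve on $Y$. A branch $\gamma$ of
$C$ at a point of $B$ determines the rational ray spanned by
$\sum(\gamma\cdot B_i)v_i$. This ray is unchanged by toric blow-ups. By
the Hodge index theorem, only finitely many curves $C$ satisfy
$H\cdot C=0$. Their branches determine a finite set $\Xi$ of rational
rays.

We blow up the center of $v$ repeatedly. We obtain a toric blow-up
$(Y',B')$ with adjacent components $B'_1$ and $B'_2$ such that the closed
arc $\sigma'$ between them contains $[v]$, lies in $\sigma$, and does not
meet $\Xi$. Let $H'$ be the divisor given by Lemma \ref{lem-large} for the
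chain $B'-B'_1-B'_2$. It has positive degree on every component of $B'$.

Let $C'\subset Y'$ be an irreducible curve with $H'\cdot C'=0$. Then $C'$
is disjoint from the support of $H'$, which contains the support of the
pull-back of $H$. So the ray of any branch of $C'$ at a point of $B'$ lies
both in $\sigma'$ and in $\Xi$. Hence $C'$ is disjoint from $B'$, that is,
it is exceptional over a Du Val point of $U$. By the Nakai--Moishezon
criterion, $H'$ is the pull-back of an ample divisor under the contraction
of these $(-2)$-curves. Therefore $H'-F'$ is ample for some effective
$\mathbb Q$-divisor $F'$ supported on them.

We now trade a part of the boundary for a general ample divisor, as in the
observation of Gongyo recorded in \cite[Proposition 4.1]{fujino}. Let
$\varepsilon>0$ be a small rational number, and let
$G\sim_{\mathbb Q}\varepsilon(H'-F')$ be a small multiple of a general very
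ample divisor. Put
$$
B''=B'-\varepsilon H'+\varepsilon F'+G.
$$
Then $(Y',B'')$ is a log smooth lc pair with
$K_{Y'}+B''\sim_{\mathbb Q}0$. The components $B'_1$ and $B'_2$ have
coefficient one in $B''$, so $v$ is a log canonical place.

Let $\rho:Y'\to X$ be the natural morphism and put
$\Gamma=\rho_*B''-\Delta$. The coefficients of $\Delta$ are less than one.
Hence $\Gamma\geq 0$ and $\rho^{-1}_*\Gamma\geq G$ when $\varepsilon$ is
small. Moreover, $K_{Y'}+B''=\rho^*(K_X+\Delta+\Gamma)$. By Theorem
\ref{thm-lxz} with $E=B'_1+B'_2$, the valuation $v$ is special.
\end{proof}

Thus $\DSV(U)=W$. We next describe the shape of $W$.

\begin{lem}\label{lem-shape}
Assume that $\emptyset\ne W\ne \mathcal D(U)$. Then $\mathcal P=\mathcal Q$,
so that $\iota$ descends to $U^{\trop}$, and $W$ is a finite union of open
arcs. For every integer $k>0$ there is a finite union $\Pi$ of rational
polytopes such that $W=\bigcup_{j\in \mathbb Z}\iota^{jk}\Pi$.
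\end{lem}

\begin{proof}
Let $r$ be a lift of a wide ray. Then $\tau^jr>\iota^jr$ and
$\tau^{-j}r<\iota^{-j}r$ for every $j>0$. Hence $\mathcal P=\mathcal Q$.

Put $g=\iota^{-1}\tau$. The preimage of $W$ in the line of rays of
$\mathcal Q$ is $\{r\mid gr>r\}$. By assumption, $g$ fixes some ray but
not all rays. So $\mu\neq \pm 1$, and the fixed rays of $g$, being
eigenrays of $\mu$, form a discrete set. This set is nonempty and
$\tau$-invariant. It follows that $W$ is the image of finitely many open
intervals, each bounded by two consecutive fixed rays.

Choose a rational ray $r$ in each of these intervals. The translates of
$[r,g^kr]$ by the powers of $g^k$ cover the interval exactly. Since $g$
acts on $\mathcal D(U)$ as $\iota^{-1}$, we can take for $\Pi$ the union of
the images of the arcs $[r,g^kr]$.
\end{proof}

\begin{prop}\label{prop-aut}
In the situation of Lemma \ref{lem-shape}, some positive power of $\iota$
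is induced by an automorphism of $U$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the fan in $U^{\trop}$ with ray generators
$v_1,\ldots,v_m$. Locally, $\iota$ is given by elements of
$\mathrm{SL}_2(\mathbb Z)$. So $\iota^k\Sigma$ is a unimodular fan for
every $k\in \mathbb Z$. Take a toric blow-up of $(Y,B)$ whose fan refines
$\iota^k\Sigma$. A unimodular subdivision of a unimodular two-dimensional
cone arises by repeatedly inserting the sum of two adjacent generators.
Hence the extra boundary components can be contracted one at a time as
$(-1)$-curves. We get a Looijenga pair $(Y_k,B^{(k)})$ with
$Y_k\setminus B^{(k)}=Y\setminus B$ whose boundary components are
$\iota^kv_1,\ldots,\iota^kv_m$. By \eqref{eq-dev}, the intersection matrix
of the boundary is independent of $k$. All these pairs have the same
lattice $\Lambda$, the same period point, and the same $(-2)$-curves away
from the boundary.

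Pulling back an effective ample divisor supported on $D$, we get an
effective nef and big divisor $\sum a_iB_i$ on $Y$. Then
$M_k=\sum a_iB_i^{(k)}$ is nef and big on $Y_k$. By the Hodge index
theorem, the classes $B_i^{(k)}$ span a nondegenerate sublattice of
$\Pic Y_k$. It is therefore the quotient $L$ of $\mathbb Z^m$ by the kernel
of the intersection matrix, and it is independent of $k$. Thus every
$\Pic Y_k$ lies between $L\oplus \Lambda$ and its dual lattice. There are
only finitely many such intermediate lattices. So for some $k<l$ there is
an isometry $\Pic Y_k\to \Pic Y_l$ which matches the boundary components
and is the identity on $\Lambda$.

We check the conditions of Theorem \ref{thm-tor}. Conditions (c) and (d)
are clear, and (a) holds because $M_k$ is sent to $M_l$. For (b), let $E$
be a class on $Y_k$ with $E^2=K_{Y_k}\cdot E=-1$. By the Riemann--Roch
theorem, $E$ or $K_{Y_k}-E$ is effective. In the first case
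$M_k\cdot E\geq 0$. In the second case
$M_k\cdot E\leq -M_k\cdot B^{(k)}<0$. So $E$ is effective if and only if
$M_k\cdot E\geq 0$. The same holds on $Y_l$, and (b) follows.

We obtain an isomorphism $(Y_k,B^{(k)})\simeq (Y_l,B^{(l)})$ of labeled
pairs. It restricts to an automorphism of $Y\setminus B$, and hence gives
an automorphism of $U=\Spec \mathcal O(Y\setminus B)$. On $U^{\trop}$ it
sends $\iota^kv_i$ to $\iota^lv_i$ and is linear on the cones of
$\iota^k\Sigma$. Therefore it acts as $\iota^{l-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
If $\mathcal D(U)$ is finite, we take $\Pi=\DSV(U)$. This covers the case
$\dim U\leq 1$. So let $U$ be a surface with $\mathcal D(U)$ infinite.

Assume that the index is one. Then $\mathcal D(U)$ is a circle by
\ref{say-loo}, and $\DSV(U)=W$ by Theorem \ref{thm1.6}. If $W$ is empty or
the whole circle, we take $\Pi=W$. Otherwise we combine Proposition
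\ref{prop-aut} with Lemma \ref{lem-shape}, and use the
$\Aut(U)$-invariance of $\DSV(U)$.

Assume that the index is greater than one. Let $(X',D')\to (X,D)$ be the
cyclic index one cover, which is \'etale in codimension one. Then
$U'=X'\setminus D'$ is an affine log Calabi--Yau surface of index one, and
$U^{\trop}$ is the quotient of $(U')^{\trop}$ by the Galois group (see
\cite[Proposition 5.20]{km} and its proof). In particular,
$\mathcal D(U')$ is a circle. The Galois group acts faithfully on the line
spanned by the logarithmic volume form. Taking residues at the nodes of
the boundary, we see that an element acts on this line by $1$ or by $-1$
according as it preserves or reverses the orientation of the circle. So
the group is generated by an orientation-reversing involution $\alpha$. It
fixes exactly two rays. They are rational, because $\alpha$ is an integral
piecewise linear involution.

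Let $v\in (U')^{\trop}$ lie on neither of them. The rays of $v$ and
$\alpha v$ divide the circle into two arcs. Suppose that both have angle
greater than $\pi$. We shrink them slightly to disjoint arcs with rational
end points and apply Lemma \ref{lem-large} on a toric blow-up. This gives
two disjoint effective nef and big divisors, which contradicts the Hodge
index theorem. So one of the arcs has angle at most $\pi$.

Every $f\in \mathcal O(U)$ satisfies $v(f)=(\alpha v)(f)$. By Lemma
\ref{lem-small}, there is $w\in (U')^{\trop}\setminus\{v,\alpha v\}$ with
$w(f)\geq v(f)$ for all $f\in \mathcal O(U)$. Thus the image of $v$ in
$U^{\trop}$ is not maximal, and hence not special. We conclude that
$\DSV(U)$ consists of at most two rational points, and we take
$\Pi=\DSV(U)$.
\end{proof}

\section{Counterexamples in higher dimensions}\label{sec4}

We first compute the special valuations and the degenerations of one
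surface. Theorem \ref{thm1.2} is then deduced by lifting them.

\begin{say}[The surface $S$]
Let
$$
S=\{xyz=x^3+y^3+1\}\subset \mathbb A^3.
$$
Let $Y$ be the blow-up of $\mathbb P^2\supset \mathbb A^2_{x,y}$ at the six
points $xy=x^3+y^3+1=0$. Let $B=L_x+L_y+L_\infty$ be the strict transform
of the coordinate triangle, where $L_\infty$ is the line at infinity. Then
$(Y,B)$ is a Looijenga pair with $Y\setminus B=S$, and
$$
L_x^2=L_y^2=-2,\qquad L_\infty^2=1.
$$
The divisor $L_x+L_y+2L_\infty$ is ample by the Nakai--Moishezon
criterion. So $S$ is an affine log Calabi--Yau surface of index one. By
\ref{say-cy}, the map $v\mapsto (p,q)=(v(x),v(y))$ identifies $S^{\trop}$
with the plane of monomial valuations.

The birational involution $(x,y)\mapsto ((1+y^3)/x,\,y)$ is regular on
$S$, since it is given by
$$
(x,y,z)\longmapsto (yz-x^2,\ y,\ yz^2-x^2z-xy^2).
$$
Composing it with the exchange of $x$ and $y$, we get $\theta\in \Aut(S)$
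with $\theta^*x=y$ and $\theta^*y=(1+y^3)/x$. We put
$x_k=(\theta^*)^{k-1}x\in \mathcal O(S)$ for $k\in \mathbb Z$. Then
\begin{equation}\label{eq-rec}
x_1=x,\qquad x_2=y,\qquad x_{k-1}x_{k+1}=1+x_k^3.
\end{equation}
The automorphism $\theta^{-1}$ acts on $S^{\trop}$ by
$$
\Theta(p,q)=(3\min\{0,p\}-q,\ p).
$$
We put $e_k=\Theta^{k-1}(1,0)$. Define $c_0=0$, $c_1=1$, and
$c_{j+1}=3c_j-c_{j-1}$. Then $e_1=(1,0)$, $e_2=(0,1)$, and
$$
e_k=(-c_{k-2},-c_{k-3}),\qquad e_{3-k}=(-c_{k-3},-c_{k-2})
\qquad (k\geq 3).
$$
Let $\sigma_k$ be the cone spanned by $e_k$ and $e_{k+1}$, so that
$\Theta\sigma_k=\sigma_{k+1}$. The union of the $\sigma_k$ is the
complement of
$$
\mathcal G=\{(p,q)\mid p<0,\ q<0,\ \lambda^{-1}\leq p/q\leq \lambda\},
\qquad \lambda=\frac{3+\sqrt 5}{2}.
$$
On $\mathcal G$ the map $\Theta$ is linear with eigenvalues
$\lambda^{\pm1}$, and its eigenrays are the two boundary rays of
$\mathcal G$. These irrational rays are therefore the only periodic rays
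of $\Theta$. They are also the only accumulation points of the rays of the
$e_k$.
\end{say}

\begin{lem}\label{lem-S}
A nontrivial $v\in S^{\trop}$ is special if and only if
$v\notin \mathcal G$.
\end{lem}

\begin{proof}
By Theorem \ref{thm1.6}, we have $\DSV(S)=W$. Suppose that
$e_1\preceq (p,q)$. Evaluating on $x$ and $y$, we get $p\geq 1$ and
$q\geq 0$. Evaluating on $z$, we then get $-p-q\geq -1$. So $e_1$ is
maximal, and $[e_1]\in W$. The chain $L_x+L_y$ is negative definite. Hence
the ray of $\ord_{L_\infty}=(-1,-1)\in \mathcal G$ is not wide, by Lemma
\ref{lem-large}.

By Lemma \ref{lem-shape}, the boundary of $W$ is finite. It is
$\Theta$-invariant, so it consists of boundary rays of $\mathcal G$. The
open set $W$ contains $[e_1]$ and misses an interior ray of $\mathcal G$.
Thus it is the set of rays outside $\mathcal G$.
\end{proof}

For $f\ne 0$, we write $\ini f$ for the initial form of $f$ in the graded
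ring of the valuation under consideration.

\begin{lem}\label{lem-gr}
Let $v\in S^{\trop}$ be divisorial.
\begin{itemize}
\item[(i)] If $v$ lies in the interior of some $\sigma_k$, then
$S_v\simeq \mathbb G_m^2$ and $\ini z$ is a unit.
\item[(ii)] If $v=e_k$ with $k\geq 3$, then
$$
\gr_v\mathcal O(S)\simeq \mathbb C[s,s',t^{\pm1}]/(ss'-1-t^3),
$$
and $\ini z$ is $s^{N_k}$ times a power of $t$, where
$N_k=2c_{k-2}-c_{k-3}$.
\end{itemize}
\end{lem}

\begin{proof}
The ring $\gr_v\mathcal O(S)$ is the subring of
$\mathbb C[x^{\pm1},y^{\pm1}]$ spanned by the initial forms of the regular
functions on $S$.

(i) In the interior of $\sigma_1$, the initial forms of $x$, $y$, and $z$
are $x$, $y$, and $(xy)^{-1}$. Applying $\theta$, we see that in the
interior of $\sigma_k$ the graded ring is the Laurent polynomial ring in
$\ini x_k$ and $\ini x_{k+1}$. The equality $v(x_j)=0$ holds only on the
rays of $e_{j\pm1}$. So \eqref{eq-rec} shows that
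$\ini x_{j-1}\cdot \ini x_{j+1}$ is $1$ or $(\ini x_j)^3$ for every $j$.
By induction, all the $\ini x_j$ are units. Away from the rays of $e_1$,
$e_2$, and $(-1,-1)$, the initial form of $z=(x^3+y^3+1)/(xy)$ is a
Laurent monomial in $\ini x_1$ and $\ini x_2$. Hence it is a unit.

(ii) We first take $v=e_2$, which is the order of vanishing in $y$.
Consider the Laurent polynomials in which, for every $j>0$, the
coefficient of $y^{-j}$ is divisible by $(1+x^3)^j$. They form a graded
ring, which is generated by $x^{\pm1}$, $y$, and $(1+x^3)/y$. It contains
$x$, $y$, and $z$, and hence it contains $\gr_v\mathcal O(S)$. Its
generators are the initial forms of $x_1$, $x_3$, $x_2$, and $x_0$. So the
two rings are equal.

Applying $\theta$, we get the asserted presentation for $v=e_k$, with
$$
s=\ini x_{k-2},\qquad t=\ini x_{k-1},\qquad s'=\ini x_k.
$$
These elements have degrees $-1$, $0$, and $1$. For $j\leq k-2$ we have
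$v(x_j)<0$, and therefore
$\ini x_{j-1}\cdot \ini x_{j+1}=(\ini x_j)^3$. So $\ini x_1$ and
$\ini x_2$ are Laurent monomials in $s$ and $t$. Since $v(x)<v(y)\leq 0$,
we have $\ini z=(\ini x_1)^2/\ini x_2$, which is again such a monomial. The
exponent of $s$ in it is $-v(z)=2c_{k-2}-c_{k-3}$.
\end{proof}

From now on, $U$ is the hypersurface of Theorem \ref{thm1.2}.

\begin{lem}\label{lem-U}
The variety $U$ is a smooth affine log Calabi--Yau variety of index one.
The cone $U^{\trop}$ is the space $\mathbb R^n$ of monomial valuations in
the coordinates $x,y,u_1,\ldots,u_{n-2}$.
\end{lem}

\begin{proof}
Put $P=xy\,u_1\cdots u_{n-1}$. We apply $u_1\partial_{u_1}$,
$x\partial_x$, and $y\partial_y$ to the equation of $U$. At a singular
point this gives $P=x=y=0$, and no such point lies on $U$. So $U$ is
smooth.

The closure $X\subset \mathbb P^{n+1}$ of $U$ has the equation
$$
P=h^{n-2}(x^3+y^3+h^3).
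$$
Since $n\geq 3$, the ample Cartier divisor $D=\{h=0\}$ is the union of the
$n+1$ coordinate hyperplanes of $\mathbb P^n$. The hypersurface $X$ is
smooth outside the singular locus of $D$, so it is normal. The pair
$(X,D)$ is lc by inversion of adjunction \cite{kawakita}. By adjunction,
$\mathcal O_X(K_X+D)$ is trivial and is generated by the Poincar\'e residue
$$
\frac{dx\wedge dy\wedge du_1\wedge\cdots\wedge du_{n-2}}
{xy\,u_1\cdots u_{n-2}}.
$$
The last assertion follows from \ref{say-cy}.
\end{proof}

The equation $z=u_1\cdots u_{n-1}$ defines a morphism $U\to S$. For
$v\in U^{\trop}$, let $\overline v\in S^{\trop}$ be the restriction of $v$.
Thus $v\mapsto \overline v$ is the projection
$\mathbb R^n\to \mathbb R^2$ onto the first two coordinates.

\begin{prop}\label{prop-lift}
Let $v\in U^{\trop}$. Then $v$ is maximal if and only if $\overline v$ is
maximal. Moreover,
\begin{equation}\label{eq-gr}
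\gr_v\mathcal O(U)\simeq
\bigl(\gr_{\overline v}\mathcal O(S)\bigr)[u_1,\ldots,u_{n-1}]
\big/(u_1\cdots u_{n-1}-\ini z).
\end{equation}
\end{prop}

\begin{proof}
We have $\mathcal O(U)=\bigoplus_a u^a\mathcal O(S)$, where $a$ runs over
the vectors in $\mathbb Z_{\geq 0}^{n-1}$ with at least one zero entry.
When we substitute $u_{n-1}=z/(u_1\cdots u_{n-2})$, different summands
involve different Laurent monomials in $u_1,\ldots,u_{n-2}$. Hence
\begin{equation}\label{eq-min}
v\Bigl(\sum_a u^af_a\Bigr)
=\min_a\Bigl\{\sum_i a_i\,v(u_i)+\overline v(f_a)\Bigr\}
\end{equation}
for $f_a\in \mathcal O(S)$. So the initial forms of the $u^a$ are a basis of
$\gr_v\mathcal O(U)$ over $\gr_{\overline v}\mathcal O(S)$. This proves
\eqref{eq-gr}.

Assume that $\overline v$ is maximal and that $v\preceq w$. Then
$\overline v\preceq \overline w$, so $\overline w=\overline v$. We have
$v(u_i)\leq w(u_i)$ for all $i$, and
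$$
\sum_i v(u_i)=\overline v(z)=\overline w(z)=\sum_i w(u_i).
$$
Therefore $w=v$.

Conversely, assume that $\overline v\preceq w_0$ for some
$w_0\ne \overline v$ in $S^{\trop}$. Define $w\in U^{\trop}$ by
$\overline w=w_0$ and $w(u_i)=v(u_i)$ for $i\leq n-2$. Then
$$
w(u_{n-1})-v(u_{n-1})=w_0(z)-\overline v(z)\geq 0.
$$
By \eqref{eq-min}, we get $v\preceq w$. So $v$ is not maximal.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
The first assertion is Lemma \ref{lem-U}. Let $v\in U^{\trop}$ be a
divisorial valuation with $\overline v\ne 0$. By Theorem \ref{thm-liu},
Proposition \ref{prop-lift}, and Lemma \ref{lem-S},
\begin{equation}\label{eq-sp}
v \text{ is special}\quad\Longleftrightarrow\quad
\overline v\notin \mathcal G.
\end{equation}

(i) After subdividing $\Pi$, we may assume that the cone over $\Pi$ is a
convex rational polyhedral cone in $\mathbb R^n$. Its image $C$ in
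$\mathbb R^2$ is a closed rational polyhedral cone, and every rational
point of $C$ is the image of a rational point of the cone over $\Pi$. By
\eqref{eq-sp}, no rational point of $C$ lies in $\mathcal G$. An irrational
ray of $C$ is interior to $C$, and the rational points are dense in
$\mathcal G$. Hence $C\cap \mathcal G=\emptyset$. Since $C$ is closed, it
contains only finitely many $e_k$.

Let $v$ be divisorial with $[v]\in \Pi$. By \eqref{eq-gr}, the isomorphism
class of $U_v$ depends only on $\overline v$ up to a positive multiple. If
$\overline v=0$, then $U_v\simeq U$. If $\overline v$ is interior to some
$\sigma_k$, then $U_v\simeq \mathbb G_m^n$ by Lemma \ref{lem-gr} (i).
Otherwise $\overline v$ is a positive multiple of one of the finitely many
$e_k\in C$. This proves (i).

(ii) Let $k\geq 3$ and put $v=(e_k,0,\ldots,0)\in \mathbb R^n$. It is
special by \eqref{eq-sp}. We use \eqref{eq-gr} and Lemma \ref{lem-gr} (ii),
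and we absorb the power of $t$ into $u_1$. This gives
$$
U_v\simeq \{ss'=1+t^3,\quad u_1\cdots u_{n-1}=s^{N_k},\quad t\ne 0\}.
$$
The surface $\{ss'=1+t^3,\ t\ne 0\}$ is smooth, with local coordinates
$(s,s')$ at every point. Since $N_k\geq 2$, the singular locus of $U_v$ is
the union of the sets $\{s=u_i=u_j=0\}$ with $i<j$. At a general point of
any of its components, the remaining $u_l$ are units. So $U_v$ is there
analytically the product of $\{u_iu_j=s^{N_k}\}$ with a smooth germ. The
numbers $N_k=2,5,13,34,\ldots$ tend to infinity. This proves (ii).

Finally, an automorphism $\alpha$ of $U$ induces an isomorphism
$U_v\simeq U_{\alpha v}$. If Conjecture \ref{conj1.1} held for $U$, then by
(i) there would be only finitely many isomorphism classes of $U_v$ with $v$
special and divisorial. This contradicts (ii).
\end{proof}

\begin{thebibliography}{GHKK}

\bibitem[FZ]{fz}
S.~Fomin, A.~Zelevinsky,
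Cluster algebras. I. Foundations,
J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[F]{fujino}
O.~Fujino,
On subadditivity of the logarithmic Kodaira dimension,
J. Math. Soc. Japan \textbf{69} (2017), 1565--1581.

\bibitem[GHK1]{ghk1}
M.~Gross, P.~Hacking, S.~Keel,
Mirror symmetry for log Calabi--Yau surfaces I,
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 65--168.

\bibitem[GHK2]{ghk2}
M.~Gross, P.~Hacking, S.~Keel,
Moduli of surfaces with an anti-canonical cycle,
Compos. Math. \textbf{151} (2015), 265--291.

\bibitem[GHKK]{ghkk}
M.~Gross, P.~Hacking, S.~Keel, M.~Kontsevich,
Canonical bases for cluster algebras,
J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem[KZ]{kz}
S.~Kaliman, M.~Zaidenberg,
Affine modifications and affine hypersurfaces with a very transitive
automorphism group,
Transform. Groups \textbf{4} (1999), 53--95.

\bibitem[K]{kawakita}
M.~Kawakita,
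Inversion of adjunction on log canonicity,
Invent. Math. \textbf{167} (2007), 129--133.

\bibitem[KM]{km}
J.~Koll\'ar, S.~Mori,
{\em Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics \textbf{134},
Cambridge University Press, 1998.

\bibitem[Li]{li}
J.~Li,
A cone conjecture for log Calabi--Yau surfaces,
arXiv:2207.12483.

\bibitem[Liu]{liu}
Y.~Liu,
Special valuations and automorphisms of affine log Calabi--Yau varieties,
preprint (2026), arXiv:2609.22737.

\bibitem[LXZ]{lxz}
Y.~Liu, C.~Xu, Z.~Zhuang,
Finite generation for valuations computing stability thresholds and
applications to K-stability,
Ann. of Math. (2) \textbf{196} (2022), 507--566.

\bibitem[M]{mandel}
T.~Mandel,
Classification of rank 2 cluster varieties,
SIGMA \textbf{15} (2019), Paper 042.

\bibitem[T]{totaro}
B.~Totaro,
The cone conjecture for Calabi--Yau pairs in dimension 2,
Duke Math. J. \textbf{154} (2010), 241--263.

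\end{thebibliography}

\end{document}
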